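\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ldist}[1]{\ell_{#1}\text{-}\mathit{dist}}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\expans}{\mathit{expans}}
\newcommand{\Energy}{\mathit{Energy}}
\newcommand{\Stress}{\mathit{Stress}}
\newcommand{\REM}{\mathit{REM}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\agr}{agr}

\title{A Short Proof that Johnson-Lindenstrauss Dimensionality Reduction\\
is Optimal for Practical Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

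\begin{document}
\maketitle

\begin{abstract}
Bartal, Fandina and Larsen proved that the Johnson-Lindenstrauss transform is optimal for average-case measures of distortion. Average distortion $1+\eps$ requires dimension $\Omega(1/\eps^2)$, as does stress, energy or relative error $\eps$. For $q=O(\log(\eps^2n)/\eps)$, $\ell_q$-distortion $1+\eps$ requires dimension $\Omega(q/\eps)$.

We derive all of these bounds, in their full range of parameters, from one short argument. Each image point is labeled by the sides on which it lies of a few random hyperplanes. In low dimension there are few possible labels, yet for an accurate embedding the labels reveal most of the input. The proof is self-contained apart from Hoeffding's inequality, and it also yields the optimal lower bound for worst case distortion.
\end{abstract}

\section{Introduction}

By the Johnson-Lindenstrauss (JL) lemma \cite{JL}, $O(\log n/\eps^2)$ dimensions suffice to represent $n$ Euclidean points with every distance correct up to a factor of $1+\eps$. Larsen and Nelson \cite{LN17} and Alon and Klartag \cite{AK17} proved that $\Omega(\log(2+\eps^2n)/\eps^2)$ dimensions can be necessary when $\eps=\Omega(1/\sqrt n)$, and Jain \cite{Jain26} recently matched this bound. These results concern the worst pair of points. Applications usually judge an embedding by an average over the pairs, and then far fewer dimensions are needed.

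\paragraph*{Practical distortion measures}
Let $X$ be a finite Euclidean set and let $f:X\to\ell_2^k$ be an embedding, that is, an injective map. For distinct $u,v\in X$ write $d_{uv}=\norm{u-v}$ and $\hat d_{uv}=\norm{f(u)-f(v)}$. We write $\avg$ for the average over all unordered pairs of distinct points, and $[m]$ for $\{1,\dots,m\}$. Let $q,r\ge1$.

\begin{definition}[$\ell_q$-distortion \cite{ABN11}]
Put $\expans_f(u,v)=\hat d_{uv}/d_{uv}$ and $\dist_f(u,v)=\max\{\hat d_{uv}/d_{uv},\,d_{uv}/\hat d_{uv}\}$. Then $\ldist{q}(f)=(\avg \dist_f(u,v)^q)^{1/q}$. The case $q=1$ is the average distortion.
\end{definition}

\begin{definition}[Additive measures]
\begin{align*}
\Energy_q(f)^q&=\avg\frac{|\hat d_{uv}-d_{uv}|^q}{d_{uv}^q}, &
\REM_q(f)^q&=\avg\frac{|\hat d_{uv}-d_{uv}|^q}{\min\{d_{uv},\hat d_{uv}\}^q},\\
\Stress_q(f)^q&=\frac{\avg|\hat d_{uv}-d_{uv}|^q}{\avg d_{uv}^q}, &
\Stress^*_q(f)^q&=\frac{\avg|\hat d_{uv}-d_{uv}|^q}{\avg \hat d_{uv}^{\,q}}.
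\end{align*}
\end{definition}

\begin{definition}[$\sigma$-distortion \cite{CV18}]
$\sigma_{q,r}(f)=\Energy_q(f/L)$, where $L=(\avg\expans_f(u,v)^r)^{1/r}$.
\end{definition}

Bartal, Fandina and Neiman \cite{BFN19} showed that a Gaussian projection attains $\ell_q$-distortion $1+\eps$ in dimension $O(\max\{1/\eps^2,q/\eps\})$, and additive measures at most $\eps$ in dimension $O(q/\eps^2)$. They left the optimality of these bounds open for small $q$. Bartal, Fandina and Larsen \cite{BFL21} settled the question.

\paragraph*{Our results}
We give a simpler proof of the three theorems of \cite{BFL21}. In each of them $n\ge2$ and $1/\sqrt n\le\eps<1$, and the implied constants are absolute. (To allow $\eps\ge c/\sqrt n$ for a constant $c<1$, replace $n$ by $\lceil n/c^2\rceil$.)

\begin{theorem}\label{thm:average}
There is a Euclidean set of $\Theta(n)$ points for which every embedding $f$ into $\ell_2^k$ with $\ldist{1}(f)\le1+\eps$ has $k=\Omega(1/\eps^2)$.
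\end{theorem}

\begin{theorem}\label{thm:lq}
For each $q\ge1$ there is a Euclidean set of $\Theta(n)$ points for which every embedding $f$ into $\ell_2^k$ with $\ldist{q}(f)\le1+\eps$ has
\[
k=\Omega\left(\min\left\{\frac q\eps,\ \frac{\log(2+\eps^2n)}{\eps^2}\right\}\right).
\]
In particular, $k=\Omega(q/\eps)$ whenever $q=O(\log(\eps^2n)/\eps)$.
\end{theorem}

\begin{theorem}\label{thm:additive}
There is a Euclidean set of $\Theta(n)$ points for which every embedding into $\ell_2^k$ that makes one of $\Energy_1$, $\Stress_1$, $\Stress^*_1$, $\REM_1$, $\sigma_{q,r}$ at most $\eps$ has $k=\Omega(1/\eps^2)$.
\end{theorem}

For large $q$, Theorem~\ref{thm:lq} contains the worst case bound quoted above, which we do not use. We derive the three theorems from the following statement, which refers to no particular measure.

\begin{theorem}\label{thm:tail}
Let $l\ge1$ and $m\ge4$ be integers, let $N$ be a positive multiple of $lm$, and put $\delta=1/(60\sqrt l)$. There is a Euclidean set $X$ of $3N$ points and diameter at most $2$ with the following property. For every map $f:X\to\ell_2^k$ with $k<\frac{1}{144}\,l\ln m$, more than a $1/(36m)$ fraction of the pairs of $X$ satisfy $|\hat d_{uv}-d_{uv}|>\delta$.
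\end{theorem}

We apply it with $l=\Theta(1/\eps^2)$, taking $m=4$ for the averages and $m\approx e^{\eps q}$ for the $q$-th moment.

\paragraph*{Techniques}
The proof in \cite{BFL21} is an encoding argument. It shows that most image points lie in a small ball and that most inner products survive the embedding. It then rounds the images to a grid, bounds the rounding error, and describes separately the points and pairs for which some step failed. This is done once for energy and again for $q$-moments, and it is adapted a third time for stress. A composition lemma finally enlarges the sets to size $\Theta(n)$.

We keep the counting strategy and change the code. An image point is recorded only by its cell in an arrangement of $s=\Theta(l\log m)$ random hyperplanes. The number of cells is bounded no matter where the images lie, so no ball and no grid are needed. The Hamming distance between two labels estimates an angle, and this takes the place of the estimates on inner products and rounding. Our point sets store an array of symbols from $[m]$, each of which can be read by one nearest neighbor query. We let the decoder be wrong on a quarter of the symbols, so failures never have to be described. The argument applies directly to large $N$ and is carried out only once.

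\paragraph*{Related work}
The counting strategy, and the use of a basis together with normalized sparse indicator vectors, are due to Larsen and Nelson \cite{LN17}. Alon and Klartag \cite{AK17} gave optimal codes for low-dimensional configurations, by a volume argument and by randomized rounding. Our labels play the role of their codes. The use of many points near the origin is from \cite{BFL21}, and replacing points by clusters is from \cite{BFN19,BFL21}. Placing one nonzero coordinate in each block is a familiar device, see e.g.\ \cite{KN14}.

Estimating angles by random hyperplanes goes back to Goemans and Williamson \cite{GW95} and Charikar \cite{Cha02}. The bound on the number of cells is Schl\"afli's, see Cover \cite{Cov65}. Both appear in the work of Jacques, Laska, Boufounos and Baraniuk on one-bit compressed sensing \cite{JLBB13}. Sign patterns have long been counted to prove dimension lower bounds \cite{AFR85}, and our last step is a standard Fano-type estimate. Our contribution is to combine these tools into a proof of Theorem~\ref{thm:tail}.

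\section{Lower bound for average distortion and additive measures}\label{sec:main}

We first prove Theorem~\ref{thm:tail}, and then deduce Theorems~\ref{thm:average} and~\ref{thm:additive}.

Denote the standard basis of $\R^{lm}$ by $e_{b,i}$, where $b\in[l]$ is a block and $i\in[m]$ is a symbol. To each array $a\in[m]^{N\times l}$ we associate a set $X_a=O\cup E\cup Y$ with three parts of $N$ points each:
\begin{itemize}
\item $O$ consists of $N$ copies of the origin;
\item $E$ consists of $N/(lm)$ copies of the whole basis;
\item $Y$ consists of the unit vectors $y_j=\frac1{\sqrt l}\sum_{b=1}^l e_{b,a_{jb}}$, for $j\in[N]$.
\end{itemize}
The array can be read from the distances, since
\begin{equation}\label{eq:ideal}
\norm{y_j-e_{b,i}}=\begin{cases}\sqrt{2-2/\sqrt l}&\text{if } i=a_{jb},\\ \sqrt2&\text{otherwise.}\end{cases}
\end{equation}
Now move each point by at most $\delta/2$ so that all $3N$ points become distinct, keeping their names. We call the distances before this move \emph{ideal}. The diameter of $X_a$ is at most $\sqrt2+\delta<2$.

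Given a map of $X_a$, call a pair \emph{bad} if $|\hat d_{uv}-d_{uv}|>\delta$. For any other pair, $\hat d_{uv}$ is within $2\delta$ of the ideal distance. Suppose that no $X_a$ satisfies Theorem~\ref{thm:tail}. Then for every $a$ we can fix a map $f_a:X_a\to\ell_2^k$ with $k<\frac1{144}\,l\ln m$ that has at most
\begin{equation}\label{eq:bad}
\frac1{36m}\binom{3N}{2}\le\frac{N^2}{8m}
\end{equation}
bad pairs. By padding with zeros, we may assume that $k$ is the same for all $a$.

\subsection{Encoding algorithm}

Let $s=\lceil200\,l\ln m\rceil$. Choose independently a uniform point $o\in O$, a uniform copy of the basis in $E$, and standard Gaussian vectors $g_1,\dots,g_s\in\R^k$. From now on $e_{b,i}$ refers to the chosen copy. Define $h:\R^k\to\{0,1\}^s$ by setting $h_t(x)=1$ if and only if $\langle g_t,x\rangle>0$. The \emph{label} of a point $x\in X_a$ is $h(f_a(x)-f_a(o))$. The encoding of $a$ is the list of the labels of the $N+lm\le2N$ points $y_j$ and $e_{b,i}$.

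\begin{lemma}\label{lem:cells}
For every choice of $g_1,\dots,g_s$, the map $h$ takes fewer than $m^{l/8}$ values.
\end{lemma}

\begin{proof}
For arbitrary $s,k\ge0$, let $C(s,k)$ be the largest possible number of values of $h$. Then $C(0,k)=C(s,0)=1$. For $s,k\ge1$, the points with prescribed first $s-1$ bits form a convex set. If the last bit takes both values on this set, then the set meets the $(k-1)$-dimensional space $g_s^\perp$. Hence $C(s,k)\le C(s-1,k)+C(s-1,k-1)$. By induction, $C(s,k)\le\lambda^{-k}(1+\lambda)^s$ for every $0<\lambda\le1$.

Take $\lambda=1/4000$. For our values $k<\frac1{144}\,l\ln m$ and $s\le201\,l\ln m$ we obtain
\[
\ln C(s,k)\le 9k+\frac{s}{4000}<\frac{l\ln m}{16}+\frac{l\ln m}{16}.\qedhere
\]
\end{proof}

\subsection{Decoding algorithm}

The decoder outputs an array $\hat a\in[m]^{N\times l}$. Its entry $\hat a_{jb}$ is the symbol $i$ for which the label of $e_{b,i}$ is nearest to the label of $y_j$ in Hamming distance. Ties go to the smallest $i$. Let $\agr(a,z)$ denote the number of entries in which two arrays $a$ and $z$ agree.

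\begin{lemma}\label{lem:decode}
For every array $a$ we have $\E[\agr(a,\hat a)]\ge\frac34Nl$.
\end{lemma}

\begin{proof}
Choose $j\in[N]$ and $b\in[l]$ uniformly, independently of each other and of the encoder's choices. We show that $\hat a_{jb}=a_{jb}$ with probability at least $3/4$.

Consider the pairs $\{o,y_j\}$, $\{o,e_{b,i}\}$ and $\{y_j,e_{b,i}\}$, for $i\in[m]$. A given point of $O$ or $Y$ is selected with probability $1/N$, and a given point of $E$ with probability $m/N$. The selections in the three parts are independent, so a given pair of $X_a$ is among those considered with probability at most $m/N^2$. By \eqref{eq:bad}, with probability at least $7/8$ none of them is bad. Fix such an outcome, leaving only $g_1,\dots,g_s$ random.

Let $u=f_a(y_j)-f_a(o)$ and $v_i=f_a(e_{b,i})-f_a(o)$. These vectors have norms within $2\delta$ of $1$, so normalizing moves each of them by at most $2\delta$. The distance $c_i$ between $u/\norm u$ and $v_i/\norm{v_i}$ is therefore within $6\delta$ of the ideal distance \eqref{eq:ideal}. Put $i^*=a_{jb}$. For $i\ne i^*$,
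\[
c_i-c_{i^*}\ \ge\ \sqrt2-\sqrt{2-2/\sqrt l}-12\delta\ \ge\ \frac1{\sqrt{2l}}-\frac1{5\sqrt l}\ \ge\ \frac1{2\sqrt l}.
\]
The angle between $u$ and $v_i$ is $\theta_i=2\arcsin(c_i/2)$. This function of $c_i$ has derivative at least $1$, so $\theta_i-\theta_{i^*}\ge1/(2\sqrt l)$ as well.

By rotational symmetry, the hyperplane $g_t^\perp$ separates $u$ from $v_i$ with probability $\theta_i/\pi$. Thus for each $i\ne i^*$ the variables
\[
Z_t=|h_t(u)-h_t(v_i)|-|h_t(u)-h_t(v_{i^*})|,\qquad t\in[s],
\]
are independent, lie in $[-1,1]$, and have mean $\mu\ge1/(2\pi\sqrt l)$. The decoder can prefer $i$ to $i^*$ only if $\sum_tZ_t\le0$. By Hoeffding's inequality \cite{Hoe63},
\[
\Pr\Big[\sum_tZ_t\le0\Big]\le e^{-s\mu^2/2}\le e^{-s/(80l)}\le m^{-5/2}.
\]
Summing over $i$, the decoder errs with probability at most $m^{-3/2}\le1/8$. The total probability of error is at most $1/8+1/8$.
\end{proof}

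\subsection{Deducing the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $a$ be uniformly random and independent of $g_1,\dots,g_s$. By Lemma~\ref{lem:decode} and Jensen's inequality,
\[
\E\big[m^{\agr(a,\hat a)}\big]\ge m^{3Nl/4}.
\]
On the other hand, condition on $g_1,\dots,g_s$. The output $\hat a$ is determined by at most $2N$ labels. By Lemma~\ref{lem:cells} it lies in a set $\mathcal Z$ of fewer than $m^{Nl/4}$ arrays, and $\mathcal Z$ depends only on $g_1,\dots,g_s$. Each entry of a fixed array $z$ agrees with $a$ independently with probability $1/m$, so $\E[m^{\agr(a,z)}]=(2-1/m)^{Nl}\le m^{Nl/2}$, as $m\ge4$. Therefore
\[
\E\big[m^{\agr(a,\hat a)}\,\big|\,g_1,\dots,g_s\big]\le\sum_{z\in\mathcal Z}\E\big[m^{\agr(a,z)}\big]<m^{Nl/4}\cdot m^{Nl/2}=m^{3Nl/4},
\]
a contradiction.
\end{proof}

For the applications put $\eps_0=1/30000$. When $\eps\le\eps_0$ we use
\begin{equation}\label{eq:param}
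l=\lfloor(\eps_0/\eps)^2\rfloor=\Theta(1/\eps^2),\qquad\text{so that}\qquad\delta\ge500\eps.
\end{equation}
Our choices of $m$ will satisfy $m\le4\eps^2n$, and hence $lm\le n$. We let $N$ be the least multiple of $lm$ that is at least $n$. The set $X$ of Theorem~\ref{thm:tail} then has between $3n$ and $6n$ points.

\begin{proof}[Proof of Theorems~\ref{thm:average} and~\ref{thm:additive}]
For $\eps>\eps_0$ both statements follow from $k\ge1$. Otherwise use \eqref{eq:param} with $m=4$, and let $f:X\to\ell_2^k$ be an embedding with $k<\frac1{144}\,l\ln4$. By Theorem~\ref{thm:tail},
\[
A:=\avg|\hat d_{uv}-d_{uv}|>\delta/144>3\eps.
\]
All $d_{uv}$ are at most $2$, and so $\avg\hat d_{uv}\le2+A$. It follows that
\[
\ldist{1}(f)-1=\REM_1(f)\ge\Energy_1(f)\ge\frac A2,\qquad
\Stress_1(f)\ge\frac A2,\qquad
\Stress^*_1(f)\ge\frac A{2+A}.
\]
Each of these exceeds $\eps$. Finally, $f/L$ is also an embedding into $\ell_2^k$, so $\sigma_{q,r}(f)\ge\Energy_1(f/L)>\eps$. Hence each of the stated guarantees forces $k\ge\frac1{144}\,l\ln4=\Omega(1/\eps^2)$.
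\end{proof}

\section{Lower bounds for \texorpdfstring{$q$}{q}-moments of distortion}

For small $\eps$ we only have to choose a larger $m$. For $\eps$ bounded away from $0$, the classical packing bound for an equilateral set suffices.

\begin{proof}[Proof of Theorem~\ref{thm:lq}]
Suppose first that $\eps\le\eps_0$, and let $\tau=\min\{e^{\eps q},\eps^2n\}$. If $\tau<4$, the claimed bound is $O(1/\eps^2)$, and it follows from Theorem~\ref{thm:average} because $\ldist{1}(f)\le\ldist{q}(f)$. Otherwise use \eqref{eq:param} with $m=\lfloor\tau\rfloor$. A bad pair has $\dist_f(u,v)\ge1+\delta/2\ge1+250\eps$. If $k<\frac1{144}\,l\ln m$, then by Theorem~\ref{thm:tail} the fraction of bad pairs exceeds $1/(36m)\ge m^{-4}\ge e^{-4\eps q}$, so that
\[
\ldist{q}(f)\ge e^{-4\eps}(1+250\eps)\ge(1-4\eps)(1+250\eps)>1+\eps.
\]
Thus $\ldist{q}(f)\le1+\eps$ forces $k\ge\frac1{144}\,l\ln m=\Omega(\eps^{-2}\ln\tau)$. Since $\eps^2n\ge4$, this is the claimed bound.

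Now suppose that $\eps>\eps_0$. We must show that $k=\Omega(\min\{q,\log n\})$. Take $n$ points at mutual distance $1$, and let $\ldist{q}(f)\le2$. By Markov's inequality, at most a $2^{-q}$ fraction of the pairs have $\dist_f(u,v)>4$. Let $p=\min\{n,\lceil2^{q/2}\rceil\}$. A random $p$-point subset contains at most $\binom p2 2^{-q}<1$ such pairs in expectation, so some $p$-point subset contains none. The open balls of radius $1/8$ around its images are disjoint and lie in one ball of radius $33/8$. Comparing volumes gives $p\le33^k$, as required.
\end{proof}

\end{document}
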